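\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Chouinard's conjecture for graphical $t$-designs]
{A short proof of Chouinard's conjecture for graphical $t$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $t$-design whose points are the edges of $K_n$ is graphical if every
permutation of the vertices preserves its multiset of blocks. Chee recently
proved that only finitely many nontrivial graphical $t$-designs with
$t \geq 2$ have a given index $\lambda$, confirming a conjecture of
Chouinard for $t$-designs. We give a short, self-contained proof that uses
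only elementary counting and three exchanges of edges inside one block.
Repeated blocks are allowed. The proof gives $n < 4(\lambda + 37)$, whereas
the previous bound on $n$ was quadratic in $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

A $t$-$(v, k, \lambda)$ \emph{design}, or \emph{$t$-design}, consists of a
$v$-set $X$ and a multiset $\cB$ of $k$-subsets of $X$, its \emph{blocks},
that cover each $t$-subset of $X$ exactly $\lambda$ times. The positive
integer $\lambda$ is the \emph{index}. If the blocks may have different
sizes, one speaks of a \emph{$t$-wise balanced design}. We are concerned
with the case
\[
X = E(K_n) = \binom{V}{2},
\]
where $V$ is a set of $n$ vertices. Such a design is \emph{graphical} if
$\cB$ is invariant under the symmetric group $\Sym(V)$. Its blocks are then
graphs on $V$, and isomorphic graphs occur equally often.

Early examples of graphical designs appear in the papers of Alltop
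\cite{Alltop1966} and of Kramer and Mesner \cite{KramerMesner1976}.
Chouinard, Kramer, and Kreher \cite{CKK1983} classified the graphical
$t$-wise balanced designs of index at most two that have no repeated blocks.
Chouinard went on to conjecture that each index admits only finitely many
nontrivial graphical $t$-wise balanced designs with $t \geq 2$ and no
repeated blocks; see \cite{Chee1991, CheeKaski2008}. He proved the
inequality $n < 2t + \lambda + 4$ in \cite{Chouinard1996}, which settles the
question when $t$ is fixed as well. For $t$-designs, finiteness theorems
under a restriction on the block size were obtained by Betten, Klin, Laue,
and Wassermann \cite{BKLW1999} for $k = t + 1$, and by Chee \cite{Chee2001}
for $k \leq 4t/3$.

Chee \cite[Theorem 1.1]{Chee2026} has now proved the conjecture for all
$t$-designs, even with repeated blocks. Our purpose is to give a simpler
proof of his theorem.

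\begin{theorem}[Chee]
\label{thm:main}
Fix a positive integer $\lambda$. The number of nontrivial graphical
$t$-$\bigl(\binom{n}{2}, k, \lambda\bigr)$ designs, taken over all $n$, all
$k$, and all $t \geq 2$, is finite.
\end{theorem}

A design is \emph{nontrivial} if $t < k < v$ and some, but not all, of the
$k$-subsets of $X$ are blocks.

The proof in \cite{Chee2026}, the only earlier one known to us, reduces to
$t \leq n$ by the full-star descent of \cite{CKK1983}. It then bounds $k$
from above by the Ray--Chaudhuri--Wilson theorem \cite{RCW1975} and
Chouinard's inequality, and from below by the orbits of a test graph with
components $K_1$, $K_2$, and $K_4$. We need none of these ingredients.
Instead, we pack $t - 2$ edges into about $n/\sqrt{2}$ vertices, add two
isolated edges, and take a block $B$ containing the resulting graph. Since
few blocks contain any given $t$ edges, a large set of vertices that is
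missed by $t$ edges of $B$ must be a clique or an independent set of $B$.
By varying the $t$ edges inside $B$, we find that $B$ is the whole of
$E(K_n)$ when $n$ is large. The same argument lowers the bound on $n$ in
\cite{Chee2026} from $O(\lambda^2)$ to $O(\lambda)$
(Theorem~\ref{thm:explicit}).

Two ideas are taken from earlier work. One is the classical inequality
$v > k + t$, which is also used in \cite{Chee2026}. The other is that a group
fixing $t$ edges of a block moves that block to at most $\lambda$ positions.
This principle comes from \cite[Theorem 2.1]{CKK1983} and \cite[Lemma
1.2]{Chouinard1996}, and it underlies \cite[Lemmas 4.1 and 5.5]{Chee2026}.
We prove both facts in the form needed, so the argument depends on no cited
result. Our account of \cite{Chouinard1996, CKK1983, Wilson1973} relies on
that in \cite{Chee2026}. In particular, we claim no novelty for our argument
in the range $n \geq 2t + \lambda + 4$, which Chouinard had already excluded.

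\section{Preliminaries}
\label{sec:preliminaries}

We regard each subset of $X = E(K_n)$ as a graph with vertex set $V$. An edge
is a $2$-subset of $V$, and $xy$ stands for $\{x, y\}$. A vertex of a graph
is \emph{isolated} if it lies on no edge, and an edge is \emph{isolated} if
it meets no other edge. A \emph{clique} is a set of pairwise adjacent
vertices. A set of edges \emph{avoids} $W \subseteq V$ if each of its edges
is disjoint from $W$.

The following lemma is attributed to Wilson \cite{Wilson1973}. We give the
usual inclusion--exclusion proof, which also appears in \cite[Lemma
3.1]{Chee2026}.

\begin{lemma}
\label{lem:half}
Every nontrivial $t$-$(v, k, \lambda)$ design has $v > k + t$, and hence
$t < v/2$.
\end{lemma}

\begin{proof}
We count blocks with multiplicity. For $0 \leq i \leq t$, double counting
shows that each $i$-subset of $X$ lies in
$\lambda_i = \lambda \binom{v - i}{t - i} / \binom{k - i}{t - i}$ blocks.
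Assume that $v - k \leq t$. The multiplicity of a $k$-subset $A$ is the
number of blocks disjoint from $X \setminus A$, which by
inclusion--exclusion equals
\[
\sum_{i = 0}^{v - k} (-1)^i \binom{v - k}{i} \lambda_i.
\]
This is independent of $A$. Thus either all $k$-subsets are blocks or none
is, and the design is trivial.
\end{proof}

\section{Exchange of Edges Within a Block}
\label{sec:exchange}

In this section, $B$ is a fixed block of a graphical
$t$-$\bigl(\binom{n}{2}, k, \lambda\bigr)$ design. The words
\emph{adjacent}, \emph{neighbor}, and \emph{clique} always refer to the graph
$B$.

\begin{definition}
\label{def:free}
A set $W \subseteq V$ is \emph{free} if $|W| \geq \lambda + 2$ and some
$t$-subset of $B$ avoids $W$.
\end{definition}

Graphicality enters the proof only through the next lemma.

\begin{lemma}
\label{lem:free}
Let $W$ be a free set.
\begin{enumerate}
\item[(i)] If a vertex $u \in V$ has a neighbor in $W$, then $u$ is adjacent
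to every vertex of $W \setminus \{u\}$.
\item[(ii)] If two vertices of $W$ are adjacent, then $W$ is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a $t$-subset of $B$ that avoids $W$. Put $U = W \setminus \{u\}$,
and let $N \neq \varnothing$ be the set of neighbors of $u$ in $U$. A
permutation $\sigma \in \Sym(V)$ that moves only vertices of $U$ fixes $u$
and every edge of $T$. Hence $\sigma(B)$ is a block containing $T$, and the
vertices of $U$ joined to $u$ in $\sigma(B)$ form the set $\sigma(N)$. As
$\sigma$ varies, $\sigma(N)$ runs through all $|N|$-subsets of $U$. If
$N \neq U$, the number of distinct blocks containing $T$ is therefore at
least
\[
\binom{|U|}{|N|} \geq |U| \geq \lambda + 1,
\]
which is impossible. This proves (i).

If $a, b \in W$ are adjacent, then (i) makes $a$ adjacent to all other
vertices of $W$. Every vertex of $W$ thus has a neighbor in $W$, and a second
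application of (i) gives (ii).
\end{proof}

We now apply the lemma to three different $t$-subsets of $B$.

\begin{proposition}
\label{prop:exchange}
Let $T \subsetneq B$ with $|T| = t$. If the graph $T$ has two isolated edges
and at least $\lambda + 2\sqrt{n} + 6$ isolated vertices, then $B = X$.
\end{proposition}

\begin{proof}
Let $xy$ and $x'y'$ be two isolated edges of $T$, and let $I$ be the set of
isolated vertices of $T$.

\smallskip
\emph{First exchange.} Choose an edge $f \in B \setminus T$. Since
$f \neq xy$, we may assume that $x \notin f$. Replacing $xy$ by $f$ in $T$
gives a $t$-subset of $B$ that avoids
\[
W_1 = (I \setminus f) \cup \{x\},
\]
so $W_1$ is free. The vertex $y$ has the neighbor $x$ in $W_1$. By
Lemma~\ref{lem:free}(i), it is adjacent to every vertex of $I \setminus f$.
Fix one such vertex $w$, and note that $yw \in B \setminus T$.

\smallskip
\emph{Second exchange.} Replacing $x'y'$ by $yw$ in $T$ gives a $t$-subset of
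$B$ that avoids
\[
W_2 = (I \setminus \{w\}) \cup \{x', y'\},
\]
so $W_2$ is free. Since $x'$ and $y'$ are adjacent, $W_2$ is a clique by
Lemma~\ref{lem:free}(ii). In particular, $C = I \setminus \{w\}$ is a clique.

\smallskip
\emph{Third exchange.} Let $e \in X$ be arbitrary. Since
$|C \setminus e| \geq \lambda + 2\sqrt{n} + 3$, we can partition
$C \setminus e$ into sets $P$ and $Q$ with
\[
|P| = \lambda + 2
\qquad \text{and} \qquad
|Q| \geq 2\sqrt{n} + 1.
\]
There are $\binom{|Q|}{2} > 2n$ edges inside $Q$, all belonging to
$B \setminus T$, while fewer than $2n$ edges of $T$ meet $e$. Replacing the
edges of $T$ that meet $e$ by equally many edges inside $Q$ gives a
$t$-subset of $B$ that avoids
\[
W_3 = P \cup e,
\]
so $W_3$ is free. Any two vertices of $P$ are adjacent, so $W_3$ is a clique
by Lemma~\ref{lem:free}(ii). Hence $e \in B$, and therefore $B = X$.
\end{proof}

\section{Proof of the Finiteness Theorem}
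\label{sec:mainproof}

By Lemma~\ref{lem:half}, a $t$-subset takes up less than half of the edges of
$K_n$. This leaves room for the isolated vertices required by
Proposition~\ref{prop:exchange}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that a nontrivial graphical $t$-$\bigl(\binom{n}{2}, k,
\lambda\bigr)$ design with $t \geq 2$ satisfies
\begin{equation}
\label{eq:main}
\Bigl(1 - \frac{1}{\sqrt{2}}\Bigr) n < \lambda + 2\sqrt{n} + 12.
\end{equation}
Put $m = \lceil n/\sqrt{2}\, \rceil + 1$. Lemma~\ref{lem:half} gives
\[
t < \frac{n^2}{4} \leq \frac{(m - 1)^2}{2} \leq \binom{m}{2}.
\]
Suppose that \eqref{eq:main} fails. Since $m < n/\sqrt{2} + 2$, we have
\[
n - m - 4 > \lambda + 2\sqrt{n} + 6.
\]
Form a graph $T$ from any $t - 2$ edges inside an $m$-subset of $V$ and two
disjoint edges on four further vertices. Then $T$ has $t$ edges, two of which
are isolated, and it has at least $n - m - 4$ isolated vertices. Some block
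$B$ contains $T$, and $B \neq T$ because $k > t$.
Proposition~\ref{prop:exchange} gives $B = X$, contrary to
$k < \binom{n}{2}$. This proves \eqref{eq:main}.

For fixed $\lambda$, inequality \eqref{eq:main} bounds $n$, and with it $t$
and $k$. No block is repeated more than $\lambda$ times, since each block
contains a $t$-subset. Only finitely many multisets $\cB$ are therefore
possible.
\end{proof}

\section{Explicit Bounds}
\label{sec:explicit}

Numerical bounds on the parameters can be read off from \eqref{eq:main}.

\begin{theorem}
\label{thm:explicit}
If a nontrivial graphical $t$-$\bigl(\binom{n}{2}, k, \lambda\bigr)$ design
with $t \geq 2$ exists, then
\[
n < 4(\lambda + 37),
\qquad
t < 4(\lambda + 37)^2,
\qquad \text{and} \qquad
k < 8(\lambda + 37)^2.
\]
\end{theorem}

\begin{proof}
We have $1 - 1/\sqrt{2} > 0.29$, and $(\sqrt{n}/5 - 5)^2 \geq 0$ gives
$2\sqrt{n} \leq 0.04\, n + 25$. Thus \eqref{eq:main} implies
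$n/4 < \lambda + 37$. The other two bounds follow from $t < n^2/4$ and
$k < n^2/2$.
\end{proof}

For every $\lambda$, these bounds are smaller than those of \cite[Theorem
5.7]{Chee2026}, namely $n < 4.7\, T_\lambda^2$, $t < 2.3\, T_\lambda^2$, and
$k < 11.1\, T_\lambda^4$ with $T_\lambda = \max(10^5,\ 7\lambda + 43)$.

\section{Concluding Remarks}
\label{sec:remarks}

Equality of the block sizes was needed only in Lemma~\ref{lem:half}, and that
lemma served only to bound $t$ by $n^2/4$. The proof therefore gives
$n < 4(\lambda + 37)$ for every graphical $t$-wise balanced design of index
$\lambda$ in which $2 \leq t \leq n^2/4$ and all block sizes lie strictly
between $t$ and $\binom{n}{2}$. It does not settle Chouinard's conjecture for
$t$-wise balanced designs in general. When $t$ is close to $\binom{n}{2}$, a
graph with $t$ edges has too few isolated vertices for
Proposition~\ref{prop:exchange} to apply.

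\end{document}
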